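\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\si}{\sigma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}

\title[An elementary approach to FPL polynomials]{An elementary approach to the polynomials enumerating Fully Packed Loop configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of Fully Packed Loop configurations whose matching consists of $p$ nested arches around a fixed matching is a polynomial in $p$. Fonseca and Nadeau found its value at $-1$, also in the presence of an extra parameter $\tau$, and showed that its subleading coefficient is positive.

We give short proofs of both theorems. The value at $-1$ follows from a three-term relation and a dimension count in the Boolean lattice, with no use of the multiparameter theory of the qKZ equation. The same method shows that each negative integer is a root with at least the multiplicity conjectured by Fonseca and Nadeau.
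\end{abstract}

\maketitle

\section*{Introduction}

Let $A_\pi$ count the Fully Packed Loop (FPL) configurations with noncrossing matching $\pi$, and let $(\pi)_p$ be the matching $\pi$ surrounded by $p$ nested arches. As predicted by Zuber~\cite{Zuber} and established in~\cite{CKLN,FZJ}, there is a polynomial $A_\pi(t)$ with $A_\pi(p)=A_{(\pi)_p}$ for all integers $p\geq0$. It is the value at $\tau=1$ of a bivariate polynomial $\Psi_\pi(\tau,t)$ coming from the Completely Packed Loop model.

Fonseca and Nadeau~\cite{FN} made several conjectures on these polynomials and proved two theorems in their support. One says that the subleading coefficient of $A_\pi(t)$ is positive. The deeper one says that $\Psi_\pi(\tau,-1)$ equals $\Psi_{\pi'}(\tau,0)$ if $\pi=(\pi')$, and vanishes if $\pi$ is not of this form. Their proof of the latter works with the solution of the qKZ equation in $2n$ variables. It needs the space of polynomials satisfying the wheel condition, the fact that the qKZ components are a basis of it, two evaluation lemmas, and a new multivariate contour integral. Fonseca~\cite{Fon} later treated the other negative integers, again in the multivariate setting. We know of no other proof.
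\medskip

We prove both theorems directly from the definition of $\Psi_\pi(\tau,t)$. This definition has two ingredients, certain coefficients $\Phi_a$ of an explicit product and a matrix $C$ of Chebyshev polynomials. We observe that both satisfy the same three-term relation, and that its solutions are easy to count at $\tau=-2$. The theorem on $t=-1$ then takes a few lines.

The intermediate identity~\eqref{eq:expansion} is known: it is the homogeneous limit of an expansion that Zinn-Justin and Di Francesco obtained from the qKZ theory (\cite[Appendix A]{ZJDF}, see also~\cite[Section 4.1]{DFZJ}). Straightening relations for the $\Phi_a$ appear in~\cite[Appendix A]{ZJ}, and the linear algebra on subsets that we use is classical~\cite{Got,Kan,Sta91}. What we add is the elementary proof of~\eqref{eq:expansion}, and the deduction of the theorem from it.
\medskip

The article is organized as follows. Section~\ref{sec:defi} contains the definitions. Section~\ref{sec:sub} computes the subleading coefficient (Theorem~\ref{th:sub}). Section~\ref{sec:first}, which depends only on Section~\ref{sec:defi}, gives the value at $-1$ (Theorem~\ref{th:first}). The two theorems of~\cite{FN} are then fully proved.

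Section~\ref{sec:other} is a complement. According to~\cite[Conjectures 3.5 and 6.1]{FN}, the integer $-p$ is a root of $\Psi_\pi(\tau,t)$ with an explicit multiplicity $m_p(\pi)$. It is shown in~\cite{Fon} that $-p$ is a root when $m_p(\pi)>0$. We prove that its multiplicity is at least $m_p(\pi)$ (Theorem~\ref{th:mult}), which appears to be new.

\section{Definitions}
\label{sec:defi}

\subsection{Matchings and sequences}

By a \emph{sequence} of size $n$ we always mean a list of integers $a=(a_1,\ldots,a_n)$ with
\[
0\leq a_1\leq\cdots\leq a_n\leq 2n.
\]
Sequences are ordered componentwise. A \emph{matching} of size $n$ is a partition of $\{1,\ldots,2n\}$ into $n$ noncrossing pairs, called \emph{arches}. We identify it with the sequence of the left ends of its arches. Matchings are then the strictly increasing sequences with $1\leq a_i\leq 2i-1$, and there are $\binom{2n}{n}-\binom{2n}{n-1}$ of them. We write $(\pi)$ for $(\pi)_1$.

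The Young diagram of a matching $\pi=(a_1,\ldots,a_n)$ has rows of lengths $a_n-n,\ldots,a_1-1$, and $d(\pi)$ is its number of boxes. The box in row $x$ and column $y$ is written $(x,y)$; it satisfies $x+y\leq n$. We let $Cor(\pi)$ be the set of corners of the diagram, and $H_{\pi-(x,y)}$ the product of the hook lengths of the diagram left after removing the corner $(x,y)$.

\subsection{The matrix $C$}

Let $e=\{i<j\}$ be an arch of $\pi$. An integer $k$ lies \emph{under} $e$ if $i\leq k<j$. We let $\nu_a(e)$ be the number of entries of the sequence $a$ under $e$, and we put $|e|=(j-i+1)/2$. Thus $|e|=\nu_\pi(e)$ is the number of arches nested in $e$, including $e$.

Define the Chebyshev polynomials $U_s$, $s\in\mathbb{Z}$, by
\begin{equation}\label{eq:cheb}
U_{-1}=0,\qquad U_0=1,\qquad U_{s-1}+\tau U_s+U_{s+1}=0.
\end{equation}
For a sequence $a$ and a matching $\pi$ of the same size, set
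\begin{equation}\label{eq:C}
C_{a,\pi}=\prod_{e\in\pi}U_{\nu_a(e)-|e|}.
\end{equation}
These are the coefficients of~\cite[Appendix A]{ZJDF} used in~\cite{FN}, written in the closed form of~\cite[Section 4.1]{DFZJ}. Their triangularity is well known, and we include the argument.

\begin{lemma}\label{lem:tri}
We have $C_{\pi,\pi}=1$. If $C_{a,\pi}\neq0$, then $\nu_a(e)\geq|e|$ for every arch $e$ of $\pi$, every entry of $a$ lies under some arch, and $a\geq\pi$.
\end{lemma}

\begin{proof}
The first claim holds because $\nu_\pi(e)=|e|$. Let $C_{a,\pi}\neq 0$, and suppose that $e$ is an innermost arch with $\nu_a(e)<|e|$. Summing $\nu_a(e')\geq|e'|$ over the arches $e'$ immediately inside $e$ gives $\nu_a(e)\geq|e|-1$. So $e$ contributes the factor $U_{-1}=0$, a contradiction.

Now sum $\nu_a(e)\geq|e|$ over the outermost arches among those with left end $\geq k$. This shows that $a$ has at least as many entries $\geq k$ as $\pi$, whence $a\geq\pi$. For $k=1$ it shows that all $n$ entries of $a$ lie under arches.
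\end{proof}

\subsection{The polynomials}

Write $[u^{a-1}]$ for the coefficient of $u_1^{a_1-1}\cdots u_n^{a_n-1}$ in a power series. For any sequence $a$ of size $n$, put
\[
\Phi_a(\tau,t)=[u^{a-1}]\;F_n\prod_{i=1}^n(1+\tau u_i)^t,
\qquad
F_n=\prod_{1\leq i<j\leq n}(u_j-u_i)(1+\tau u_j+u_iu_j).
\]
The following is the definition of~\cite[Section 2.3]{FN}.

\begin{defi}[$\Psi_\pi(\tau,t)$]
The polynomials $\Psi_\pi(\tau,t)$ are the unique solution of the unitriangular system
\begin{equation}\label{eq:def}
\Phi_a(\tau,t)=\sum_\pi C_{a,\pi}\Psi_\pi(\tau,t),
\end{equation}
in which both $a$ and $\pi$ run through the \emph{matchings} of size $n$. We set $\Psi_\pi(\tau)=\Psi_\pi(\tau,0)$, and $\Psi_\emptyset=1$ for the empty matching.
\end{defi}

By~\cite{ZJDF,FZJ}, $\Psi_\pi(1,p)$ is the component of $(\pi)_p$ in the groundstate of the Completely Packed Loop model. By the theorem of Cantini and Sportiello~\cite{CS}, this component is $A_{(\pi)_p}$. Hence $A_\pi(t)=\Psi_\pi(1,t)$. We use this only to read our results as statements about FPL configurations.

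\section{The subleading term}
\label{sec:sub}

We prove~\cite[Theorem 4.1]{FN} in the following explicit form.\footnote{At $\tau=1$ this is the formula ending Section 4.1 of~\cite{FN}, where the factor $1/2$ is announced in the text but missing from the display.}

\begin{thm}\label{th:sub}
Let $\pi$ be a matching of size $n$ with $d=d(\pi)\geq1$. Then
\[
[t^{d-1}]\Psi_\pi(\tau,t)=\frac{\tau^d}{2}\sum_{(x,y)\in Cor(\pi)}\frac{2n-x-y}{H_{\pi-(x,y)}}.
\]
In particular the coefficient of $t^{d-1}$ in $A_\pi(t)$ is positive.
\end{thm}

As in the second proof of~\cite{FN}, we pass from $\Psi_\pi$ to $\Phi_\pi$. The determinant computations made there are replaced by one use of the derivation $L=\sum_ju_j^2\,\partial/\partial u_j$, a form of one of Kerov's operators~\cite{Oko}.

\begin{proof}
Write $\pi=(a_1,\ldots,a_n)$, $\Delta=\prod_{i<j}(u_j-u_i)$ and $P_k=\sum_iu_i^k$. The series defining $\Phi_\pi$ is
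\[
\Delta\cdot\Bigl(1+\tau\sum_j(j-1)u_j+\cdots\Bigr)\cdot\exp\Bigl(t\bigl(\tau P_1-\tau^2P_2/2+\cdots\bigr)\Bigr),
\]
where the dots are terms of higher degree in $u$. The monomial $u^{a-1}$ has degree $\deg\Delta+d$. Hence $\Phi_\pi$ has degree at most $d$ in $t$, and with $G=\Delta P_1^{d-1}$ we have
\begin{equation}\label{eq:sub}
[t^{d-1}]\Phi_\pi=\frac{\tau^d}{(d-1)!}\,[u^{a-1}]\Bigl(G\sum_j(j-1)u_j-\frac{d-1}{2}\,\Delta P_2P_1^{d-2}\Bigr).
\end{equation}

By triangularity, each $\Psi_\si$ has degree at most $d(\si)$ in $t$. If $\si\leq\pi$ and $d(\si)=d-1$, then $\si$ comes from $\pi$ by lowering an entry $k+1$ to $k$. Then $\{k,k+1\}$ is an arch of $\si$ with no entry of $\pi$ under it, so $C_{\pi,\si}=0$. Therefore~\eqref{eq:sub} is also the coefficient of $t^{d-1}$ in $\Psi_\pi$.

From $LP_1=P_2$ and $L\Delta=(n-1)P_1\Delta$ we get
\[
(d-1)\Delta P_2P_1^{d-2}=LG-(n-1)P_1G.
\]
Put $g_j=[u^{a-1}]\,u_jG$. Then $[u^{a-1}]\,LG=\sum_j(a_j-2)g_j$, so~\eqref{eq:sub} equals
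\[
\frac{\tau^d}{2(d-1)!}\sum_j(n+2j-1-a_j)\,g_j.
\]
We have $g_1=0$ since $a_1=1$, and $g_j=0$ when $a_j=a_{j-1}+1$ since $G$ is antisymmetric. The remaining indices $j$ correspond to the corners $(x,y)=(n+1-j,a_j-j)$. For these, $n+2j-1-a_j=2n-x-y>0$. By Frobenius' formula, $g_j$ is the number of standard tableaux of shape $\pi-(x,y)$, which is $(d-1)!/H_{\pi-(x,y)}$ by the hook length formula (see~\cite[Chapter 7]{EC2} for both).
\end{proof}

\section{The first root}
\label{sec:first}

We now turn to~\cite[Theorem 5.1]{FN}.

\begin{thm}\label{th:first}
Let $\pi$ be a matching of size $n\geq1$. Then
\[
\Psi_\pi(\tau,-1)=\begin{cases}\Psi_{\pi'}(\tau)&\text{if }\pi=(\pi'),\\0&\text{if $\{1,2n\}$ is not an arch of $\pi$.}\end{cases}
\]
\end{thm}

In the second case it follows that $t+1$ divides $A_\pi(t)$. The plan is to show that, at $t=0$, Equation~\eqref{eq:def} holds for all sequences $a$ and not only for matchings.

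\subsection{A three-term relation}

Identify a sequence $a$ with the monomial $x_{a_1}\cdots x_{a_n}$. A function on sequences is then a linear form on the homogeneous polynomials of degree $n$ in $x_0,\ldots,x_{2n}$. We say that it \emph{kills} a homogeneous polynomial if it vanishes on all its multiples of degree $n$. Put
\[
R_k=x_{k-1}^2+\tau x_{k-1}x_k+x_k^2\qquad(1\leq k\leq 2n).
\]

\begin{defi}[$\W$]
We let $\W$ be the $\Q(\tau)$-vector space of the forms that kill $x_0$, $x_{2n}$ and all the $R_k$.
\end{defi}

\begin{lemma}\label{lem:rel}
\textup{(i)} For each matching $\pi$, the form $a\mapsto C_{a,\pi}$ belongs to $\W$.

\textup{(ii)} The form $a\mapsto\Phi_a(\tau,t)$ kills $x_0$ and all the $R_k$. At $t=0$ it belongs to $\W$.
\end{lemma}

\begin{proof}
Fix $k$ and a monomial $m$ of degree $n-2$. The product $mR_k$ involves three sequences. They agree outside two adjacent positions $i,i+1$, where they read $(k-1,k-1)$, $(k-1,k)$ and $(k,k)$.

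(i) An arch has exactly one of $k-1,k$ under it if and only if $k$ is one of its ends. For this one arch, $\nu_a(e)$ takes three consecutive values on our three sequences, while the other factors of~\eqref{eq:C} do not change. So $R_k$ is killed, by~\eqref{eq:cheb}. Since $0$ and $2n$ lie under no arch, $x_0$ and $x_{2n}$ are killed by Lemma~\ref{lem:tri}.

(ii) The value on $mR_k$ is the coefficient of a monomial $\cdots u_i^{k-1}u_{i+1}^{k-1}\cdots$ in
\[
(u_iu_{i+1}+\tau u_i+1)\,F_n\prod_j(1+\tau u_j)^t.
\]
The first factor is the mirror image of the factor $1+\tau u_{i+1}+u_iu_{i+1}$ of $F_n$. So the series is antisymmetric in $u_i,u_{i+1}$, and the coefficient is zero. The form kills $x_0$ because no negative power of $u_1$ occurs. At $t=0$ it kills $x_{2n}$ because $F_n$ has degree $2n-2$ in $u_n$.
\end{proof}

\begin{lemma}\label{lem:dim}
We have $\dim\W\leq\binom{2n}{n}-\binom{2n}{n-1}$.
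\end{lemma}

\begin{proof}
The space $\W$ is defined by a finite linear system with coefficients in $\mathbb{Z}[\tau]$. Specializing $\tau$ cannot increase the rank of the system, so it is enough to prove the bound over $\Q$ at $\tau=-2$.

There $R_k=y_k^2$, where $y_k=x_k-x_{k-1}$. The quotient by $x_0$ and the $R_k$ is
\[
B=\Q[y_1,\ldots,y_{2n}]/(y_1^2,\ldots,y_{2n}^2),
\]
whose part $B_r$ of degree $r$ has a basis indexed by the $r$-subsets of $\{1,\ldots,2n\}$. Thus $\W$ is dual to $B_n/x_{2n}B_{n-1}$, and we must show that multiplication by $x_{2n}=y_1+\cdots+y_{2n}$ is injective on $B_{n-1}$.

The matrix $M$ of this map is the inclusion matrix of $(n-1)$-subsets in $n$-subsets. Let $N$ be the matrix of the same map from $B_{n-2}$ to $B_{n-1}$. For two $(n-1)$-subsets, $M^TM$ counts the $n$-subsets containing both, and $NN^T$ counts the $(n-2)$-subsets contained in both. These numbers agree if the two subsets are distinct, and are $n+1$ and $n-1$ if they are equal. So $M^TM=NN^T+2\,\mathrm{Id}$ is positive definite, and $M$ is injective.
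\end{proof}

\subsection{The proof}

The forms $a\mapsto C_{a,\pi}$ are linearly independent by Lemma~\ref{lem:tri}. By Lemmas~\ref{lem:rel} and~\ref{lem:dim} they are a basis of $\W$, and $a\mapsto\Phi_a(\tau,0)$ is a linear combination of them. Restricting to matchings $a$ and comparing with~\eqref{eq:def} identifies the coefficients:
\begin{equation}\label{eq:expansion}
\Phi_a(\tau,0)=\sum_\pi C_{a,\pi}\Psi_\pi(\tau)\qquad\text{for every sequence }a.
\end{equation}

The theorem is trivial for $n=1$. Let $a$ be a matching of size $n\geq2$. Then $b=(a_2-1,\ldots,a_n-1)$ is a sequence of size $n-1$, though not always a matching. As $a_1=1$, we may set $u_1=0$ in the definition of $\Phi_a$. Since
\[
F_n(0,u_2,\ldots,u_n)=F_{n-1}(u_2,\ldots,u_n)\prod_{j=2}^nu_j(1+\tau u_j),
\]
we obtain $\Phi_a(\tau,-1)=\Phi_b(\tau,0)$. Moreover $C_{a,(\pi')}=C_{b,\pi'}$ for every matching $\pi'$ of size $n-1$: the arch $\{1,2n\}$ contributes $U_0=1$, and the other factors are the same. So~\eqref{eq:expansion}, applied to $b$, gives
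\[
\Phi_a(\tau,-1)=\sum_{\pi'}C_{a,(\pi')}\Psi_{\pi'}(\tau).
\]
This says that the values in Theorem~\ref{th:first} solve the system~\eqref{eq:def} at $t=-1$. The solution is unique, so the theorem is proved.\qed

\section{The other integer roots}
\label{sec:other}

Fix $1\leq p\leq n-1$, and let $I=\{p+1,\ldots,2n-p\}$. Following Rule A of~\cite[Section 3.1]{FN}, let $m_p(\pi)$ be half the number of arches of $\pi$ with exactly one end in $I$. If $\iota(\pi)$ is the number of arches with both ends in $I$, then $m_p(\pi)=n-p-\iota(\pi)$.

\begin{thm}\label{th:mult}
For every matching $\pi$ of size $n$, the polynomials $\Psi_\pi(\tau,t)$ and $A_\pi(t)$ are divisible by $(t+p)^{m_p(\pi)}$.
\end{thm}

Call an entry of a sequence \emph{left} if it is at most $p$, \emph{right} if it is at least $2n-p$, and \emph{inner} otherwise. We first prove a divisibility property of the $\Phi_a$, and then transfer it to the $\Psi_\pi$ by another count at $\tau=-2$.

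\subsection{Sequences with few inner entries}

\begin{lemma}\label{lem:order}
If a sequence $a$ has $n-p-m$ inner entries, with $m\geq1$, then $(t+p)^m$ divides $\Phi_a(\tau,t)$.
\end{lemma}

\begin{proof}
For $P\in\Q(\tau)[u]$ of degree at most $2n-2$, let $\lambda_i(P)=[u^{a_i-1}]\,P(u)(1+\tau u)^t$. As $F_n$ has degree $2n-2$ in each variable, $\Phi_a=(\lambda_1\otimes\cdots\otimes\lambda_n)(F_n)$. For each of the $p+m$ entries $a_i$ that are left or right, write $\lambda_i=\mu_i+(t+p)\lambda_i'$, where $\mu_i$ is the value at $t=-p$, and expand. It suffices to show that a term vanishes if it uses $\mu_i$ for all $i$ in some set $S$ of $p+1$ indices.

Put $h_i=u^p$ if $a_i$ is left, and $h_i=(1+\tau u)^p$ if $a_i$ is right. Then $\mu_i$ vanishes on every multiple $h_iQ$ of degree at most $2n-2$. This is clear in the left case, and in the right case it holds because $\deg Q\leq 2n-2-p<a_i-1$. We may thus replace $F_n$ by its remainder after division by all the $h_i(u_i)$, $i\in S$. So we only have to show that $F_n$ is zero in the ring
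\[
\Q(\tau)[u_1,\ldots,u_n]/\bigl(h_i(u_i):i\in S\bigr).
\]

For $i\in S$, put $v_i=u_i$ if $a_i$ is left. If $a_i$ is right, then $u_i$ is invertible in this ring, and we put $v_i=-(1+\tau u_i)/u_i$. In both cases $v_i^p=0$. For $i<j$ in $S$, there are three possibilities:
\begin{align*}
u_j-u_i&=v_j-v_i&&\text{if $a_i$ and $a_j$ are left;}\\
1+\tau u_j+u_iu_j&=-u_j(v_j-v_i)&&\text{if $a_i$ is left and $a_j$ is right;}\\
u_j-u_i&=u_iu_j(v_j-v_i)&&\text{if $a_i$ and $a_j$ are right.}
\end{align*}
Hence $F_n$ is a multiple of the Vandermonde determinant of the $p+1$ elements $v_i$. Each term of this determinant contains a factor $v_i^p=0$.
\end{proof}

\subsection{A second dimension count}

A \emph{pattern} is any strictly increasing sequence $\si$ of size $n$ with $\si_1\geq1$. Write an opening parenthesis at each entry of $\si$ and a closing one at every other positive integer, and pair the parentheses as usual (compare~\cite{GK}). This produces $n$ noncrossing arches, possibly ending beyond $2n$, and no unpaired point lies inside an arch. We define $C_{a,\si}$ and $\iota(\si)$ as for matchings.

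Lemma~\ref{lem:tri} holds for patterns with the same proof. The form $a\mapsto C_{a,\si}$ still kills $x_0$ and all the $R_k$. Indeed, the only case not covered by the proof of Lemma~\ref{lem:rel} is that of an unpaired point $k$. Then neither $k-1$ nor $k$ lies under an arch, and all three terms vanish by Lemma~\ref{lem:tri}.

\begin{lemma}\label{lem:basis}
For $1\leq\ell\leq n-p$, let $\W_\ell$ be the space of the forms that kill $x_0$ and all the $R_k$, and vanish on the sequences with fewer than $\ell$ inner entries. The forms $a\mapsto C_{a,\si}$, where $\si$ is a pattern with $\iota(\si)\geq\ell$, are a basis of $\W_\ell$.
\end{lemma}

\begin{proof}
An entry lying under an arch with both ends in $I$ is inner. By Lemma~\ref{lem:tri}, applied to the outermost such arches, our forms belong to $\W_\ell$. They are independent by triangularity. It remains to bound $\dim\W_\ell$ by their number, and as before we may take $\tau=-2$.

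Let $J$ be the ideal of $B$ generated by $x_1,\ldots,x_p,x_{2n-p},\ldots,x_{2n}$. Then $\W_\ell$ is dual to the part of degree $n$ of $B/J^{n-\ell+1}$. The ideal $J$ contains the $y_i$ with $i\notin I$, as well as $z=x_{2n-p}-x_p=\sum_{i\in I}y_i$. Put $w=|I|\geq2\ell$ and $y_T=\prod_{i\in T}y_i$, and let $E_r$ be the span of the $y_T$ with $T\subseteq I$ and $|T|=r$. Then $B_n$ is the direct sum of the spaces $y_SE_r$, where $S\subseteq\{1,\ldots,2n\}\setminus I$ and $r=n-|S|$.

If $r<\ell$, then $J^{n-\ell+1}$ contains $y_SE_r$. If $r\geq\ell$, it contains the subspace $y_Sz^{r-\ell+1}E_{\ell-1}$. We now use the theorem of Gottlieb and Kantor~\cite{Got,Kan}: for $0\leq i\leq r\leq w$, the inclusion matrix of $i$-subsets in $r$-subsets of a $w$-set has rank $\min\bigl(\binom wi,\binom wr\bigr)$ over $\Q$. Multiplication by $z^{r-i}$ on $E_i$ is $(r-i)!$ times this matrix. So the contribution of $S$ to $\dim\W_\ell$ is at most
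\begin{equation}\label{eq:ballot}
\binom wr-\binom w{\ell-1}\quad\text{if }\ell\leq r\leq w-\ell,\qquad\text{and }0\text{ otherwise.}
\end{equation}

On the other hand, consider the patterns with $\iota(\si)\geq\ell$ whose set of entries outside $I$ is $S$. They correspond to the words with $r$ opening and $w-r$ closing parentheses that contain at least $\ell$ pairs. There are none unless $\ell\leq r\leq w-\ell$. In that range, a word has fewer than $\ell$ pairs exactly when its lattice path reaches height $-(w-r-\ell+1)$, and by the reflection principle there are $\binom{w}{\ell-1}$ such words. So these patterns are counted by~\eqref{eq:ballot}. Summing over $S$ gives the bound.
\end{proof}

\subsection{The proof}

Expand $\Phi_a(\tau,t)=\sum_jf_j(a)(t+p)^j$ for all sequences $a$. Let $\pi$ be a matching, let $0\leq j<m_p(\pi)$, and put $\ell=n-p-j$, so that $\ell>\iota(\pi)$. By Lemmas~\ref{lem:rel}(ii) and~\ref{lem:order}, the form $f_j$ belongs to $\W_\ell$. Lemma~\ref{lem:basis} then gives
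\[
f_j(a)=\sum_\si c_\si C_{a,\si},
\]
a sum over patterns in which $c_\si=0$ whenever $\iota(\si)<\ell$. In particular $c_\pi=0$.

If $a$ is a matching, only the patterns $\si\leq a$ contribute, and these are matchings. Comparing with~\eqref{eq:def}, we see that $c_\pi$ is the coefficient of $(t+p)^j$ in $\Psi_\pi(\tau,t)$. This coefficient thus vanishes for all $j<m_p(\pi)$, which proves Theorem~\ref{th:mult}.\qed

\section{Further questions}

\subsection{Real roots}
By Theorem~\ref{th:mult}, the product $\prod_{p=1}^{n-1}(t+p)^{m_p(\pi)}$ divides $A_\pi(t)$. Conjecture 3.5 of~\cite{FN} also asserts that the quotient has no real root, and in particular that the multiplicities are exact. We have not proved this: our method yields vanishing, but no inequalities.

\subsection{Positivity}
The expansion of Section~\ref{sec:sub} can be continued to lower powers of $t$. From $t^{d(\pi)-2}$ onwards, however, the off-diagonal entries of $C$ contribute, and they have both signs. Proving that all coefficients of $A_\pi(t)$ are nonnegative, as conjectured in~\cite{FN}, seems to require another idea.

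\end{document}
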